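# Branched circle patterns on the sphere: existence of discrete rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Delaunay circle patterns on the sphere exist with prescribed intersection angles and prescribed branching, under explicit linear inequalities that extend Rivin's. In particular, we obtain branched circle packings of the sphere with non-polynomial branching and without any symmetry assumption. For sufficiently subdivided triangulations we give a necessary and sufficient condition. The patterns are found by applying Morse theory to Springborn's non-convex spherical functional.

## 1. Introduction

### The problem

Let $\Gamma$ be a 3-connected graph embedded in the oriented sphere. In the language of [Sp], it is the dual graph of a strongly regular cell decomposition. Its vertices, called *nodes*, stand for circles. Its faces, called *cells*, stand for intersection points. Write $N,E,V$ for the sets of nodes, edges and cells.

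Each edge carries an exterior intersection angle $\theta_e\in(0,\pi)$, and each node an integer $m_j\ge0$. Nodes with $m_j>0$ are *branch nodes*. We write $\theta(\gamma)$ for the sum of $\theta$ along a path $\gamma$, and $m(X)$ for the sum of $m$ over the nodes in a set $X$.

Given radii $r_j\in(0,\pi)$, form for each edge $ij$ the spherical triangle with sides $r_i,r_j$ enclosing the angle $\theta_{ij}$. Let $\varphi_{ij}$ be its angle opposite $r_j$. Doubling the triangles across their third sides gives kites, which glue to a spherical cone surface. A *pattern* is a solution of

$$\sum_{j\sim i}\varphi_{ij}=\pi(1+m_i)\qquad(i\in N).\tag{1}$$

If $\theta$ sums to $2\pi$ around every cell, this surface is a branched cover of the round sphere. A pattern then amounts to round discs $\Delta_j$ and points $p_v$ $(v\in V)$ with two properties:

- For each edge $ij$, the circles $\partial\Delta_i$ and $\partial\Delta_j$ meet with angle $\theta_{ij}$ at the points of the two adjacent cells.
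- The positively oriented arcs $\partial\Delta_i\cap\Delta_j$, of angles $2\varphi_{ij}$, join up in cyclic order and wind $1+m_i$ times around $\partial\Delta_i$.

The Möbius group therefore acts on patterns.

### Previous results

Bobenko and Springborn [BoS], [Sp, Theorem 1.8] solved the Euclidean and hyperbolic versions of this problem for arbitrary cone angles, using convex functionals. On the sphere they obtain only the unbranched case, which is Rivin's theorem [R]. Springborn asks in [Sp, §1.4] whether his non-convex spherical functional can be used to treat branched patterns.

The best general result for branched circles on the sphere is due to Bowers and Stephenson [BS]; see also [B]. They prove existence and uniqueness for *polynomial* branching, where a single circle carries half of the total branching order. The non-polynomial case is posed as an open problem in [D], [ACS] and [C]. Stephenson [St] describes its construction in 2025 as out of reach in the absence of special symmetries.

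Other recent spherical results concern different problems. They prescribe total geodesic curvatures instead of cone angles [N], or treat vertex scalings of area less than $4\pi$ [IPW], [LX].

### New results

Group the branch nodes into *clusters*: the classes of the equivalence relation generated by lying on a common cell. Call a pattern *infinitesimally rigid* if every solution of the linearization of (1) comes from an infinitesimal Möbius transformation.

**Theorem 1.** *Let $m(N)=2d-2$ with $d\ge2$ an integer. Assume:*

- **(H1)** *$\theta(\partial v)=2\pi$ for every cell $v$.*
- **(H2)** *Every other simple cycle $\gamma$, with open sides $D$ and $D'$, satisfies*
$$\theta(\gamma)>2\pi\bigl(1+\min\{m(D),m(D')\}\bigr).$$
- **(H3)** *Every path $\gamma$ joining two distinct branch nodes has $\theta(\gamma)\ge\pi$.*
- **(H4)** *Every cluster $c$ has $m(c)\le d-1$.*

*Then a pattern exists. If all patterns with these data are infinitesimally rigid, they form at least $\kappa$ Möbius classes, where $\kappa\ge1$ is the coefficient of $x^{d-1}$ in*
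$$(1-x)\prod_c\bigl(1+x+\dots+x^{m(c)}\bigr).$$

For $m=0$, conditions (H1) and (H2) are exactly Rivin's. When the clusters are single nodes, $\kappa$ is the number of classes of rational functions with generic prescribed critical points of these orders [G], [Sc]. If moreover all branch nodes are simple, it is the Catalan number $\frac1d\binom{2d-2}{d-1}$.

Now let $T$ be a simplicial triangulation of the sphere. A *packing of $T$ with branch orders $m$* assigns a disc to each vertex, so that adjacent discs are externally tangent and the successive tangency points on the circle of $v$ wind $1+m_v$ times positively around it.

**Corollary 2.** *Let $\sum m_v=2d-2$ with $d\ge2$. Suppose that every connected set of branch vertices has total order at most $d-1$. Suppose also that every simple cycle of $T$, with open sides $D$ and $D'$, has at least $2\min\{m(D),m(D')\}+3$ edges. Then $T$ has a packing with branch orders $m$.*

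**Corollary 3.** *Fix $T$ and $m\not\equiv0$. Let $T_n$ be obtained by cutting every triangle into four, $n$ times, and put $m=0$ at the new vertices. For all sufficiently large $n$, the triangulation $T_n$ has a packing with branch orders $m$ if and only if, for some integer $d$,*
$$\sum m_v=2d-2,\qquad m_v\le d-1\quad\text{and}\quad\deg v\ge2m_v+3\quad\text{for all }v.$$

We do not claim that the hypotheses of Theorem 1 are necessary in general, and the count is conditional on rigidity. For polynomial packings, [BS] remains the sharper statement.

**Method.** We shrink all angles by a factor $1-\varepsilon$, which breaks the Möbius symmetry. We find solutions from the homology of a low sublevel set of the functional, and then let $\varepsilon\to0$.

The functional, its reduction and the normalization $\sum p_v=0$ are from [Sp]. The use of barycenter spaces to study low sublevel sets comes from the singular Liouville equation [BDM], [CM]. Our algebraic model for them is suggested by their relation to symmetric products [KK].

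Through §6 we assume (H1)–(H4) and put
$$k=d-1,\qquad \alpha_j=1+m_j,\qquad \ell_e=\theta_e/\pi.$$
We call $\ell$ *length*. Cell boundaries have length 2, every simple cycle has length at least 2, and $\ell(\Gamma)=|V|$. Homology has rational coefficients.

## 2. The equations

Put $\rho_j=\log\tan(r_j/2)$. By [Sp, §§2.2, 2.6],
$$\varphi_{ij}=f_\theta(\rho_j-\rho_i)+f_{\pi-\theta}(\rho_j+\rho_i),\qquad 
f_\theta(x)=\frac1{2\mathrm i}\log\frac{1-e^{x-\mathrm i\theta}}{1-e^{x+\mathrm i\theta}},$$
where $\theta=\theta_{ij}$. The function $f_\theta$ has positive derivative, increases from $0$ to $\pi-\theta$, and satisfies $f_\theta(x)+f_\theta(-x)=\pi-\theta$.

This gives the following limits. They also hold if the angles vary and converge to $\theta$.

$$\begin{array}{ll}
\rho_i\to-\infty,\ \rho_j\text{ bounded}:&(\varphi_{ij},\varphi_{ji})\to(\pi-\theta,0),\\
\rho_i\to+\infty,\ \rho_j\text{ bounded}:&(\varphi_{ij},\varphi_{ji})\to(\theta,\pi),\\
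\rho_i,\rho_j\to-\infty:&\varphi_{ij}+\varphi_{ji}\to\pi-\theta,\\
\rho_i,\rho_j\to+\infty:&\varphi_{ij}+\varphi_{ji}\to\pi+\theta,\\
\rho_i\to-\infty,\ \rho_j\to+\infty:&\varphi_{ij}-\varphi_{ji}\to\pi-\theta.
\end{array}\tag{2}$$

Let $F_\theta(x)=\int_{-\infty}^xf_\theta$, so that $F_\theta(x)=(\pi-\theta)x_++O(1)$. Up to normalization, Springborn's functional is
$$S(\rho)=\sum_j\alpha_j\rho_j+\frac1\pi\sum_{ij\in E}\Bigl(F_\theta(\rho_j-\rho_i)-(\pi-\theta)\rho_j-F_{\pi-\theta}(\rho_i+\rho_j)\Bigr),$$
with each edge oriented arbitrarily. We have $\partial S/\partial\rho_i=\alpha_i-\frac1\pi\sum_j\varphi_{ij}$, so the critical points of $S$ are the solutions of (1). Moreover,
$$S(\rho)=\sum_j\alpha_j\rho_j-\sum_{ij}(1-\ell_{ij})\min(\rho_i,\rho_j)-\sum_{ij}\ell_{ij}(\rho_i+\rho_j)_++O(1).\tag{3}$$

**Lemma 4.** *For any angles in $(0,\pi)$, subdivide the edges by new unbranched nodes, dividing each $\theta_e$ among the parts. Restriction to the old nodes is a bijection between the solutions of (1) on the two graphs. The same holds for the linearized equations.*

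*Proof.* Put $u_j=\cot r_j$. Extend $u$ over each edge, parametrized by $[0,\theta_e]$, as the solution of $u''+u=0$. The spherical cotangent formula says
$$\cot\varphi_{ij}=\frac{u_j-u_i\cos\theta_{ij}}{\sin\theta_{ij}\sqrt{1+u_i^2}}=\frac{u'_{ij}}{\sqrt{1+u_i^2}},\tag{4}$$
where $u'_{ij}$ is the outgoing derivative at $i$.

At a new node, the equation $\varphi+\varphi'-\pi=0$ says, up to a smooth nonvanishing factor, that the two outgoing derivatives sum to zero. So the new equations say exactly that $u''+u=0$ holds on each whole old edge. By (4), the remaining equations are then the old ones. ∎

## 3. Regions

This section applies to $\Gamma$ and to its subdivisions. A *region* of a nonempty subgraph is a component $U$ of its complement in the sphere. Define
$$q(U)=\sum_{e\subset U}(1-\ell_e)-\sum_{j\in U}\alpha_j=\tfrac12\ell(\partial U)-\chi(U)-m(U).$$
Here edges are open, and $\ell(\partial U)$ counts a boundary edge twice if $U$ lies on both sides of it. The second expression follows by summing (H1) over the cells in $U$. Call $U$ *deficient* if $q(U)\le0$ and $U$ is not a single cell.

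By Alexander duality, the components $K$ of $S^2\setminus U$ are acyclic. Let $\ell(\partial K)$ be the contribution of $K$ to $\ell(\partial U)$. Then
$$\sum_K\omega(K)=2d+q(U),\qquad\text{where }\ \omega(K)=1+m(K)+\tfrac12\ell(\partial K).\tag{5}$$

The components of the interior of $S^2\setminus U$ are called the *blocks* of $U$. They are discs bounded by edge-disjoint simple cycles. Indeed, every edge of the graph $\partial U$ borders $U$, so this graph contains no theta-subgraph.

**Lemma 5.** *(a) Every block $D$ of a deficient region satisfies $\frac12\ell(\partial D)\ge1+m(D)$.*

*(b) Any two deficient regions intersect, even if they belong to different subgraphs.*

*Proof.* (a) This is clear if $D$ is a cell. Otherwise let $D'\supset U$ be the other side of $\gamma=\partial D$. By (5), $1+m(\overline D)+\frac12\ell(\gamma)\le2d$, that is, $\frac12\ell(\gamma)\le1+m(D')$. Neither side of $\gamma$ is a cell, so (H2) gives both the claim and
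$$m(D)<m(D').\tag{6}$$

(b) Suppose $U_1,U_2$ are disjoint and deficient. Then $U_2$ lies in a block $D_1$ of $U_1$, and $U_1$ lies in a block $D_2$ of $U_2$. Neither block is a cell.

The connected set $D_1'$ meets $D_2$ and avoids $\partial D_2\subset\overline{U_2}\subset\overline{D_1}$. Hence $D_1'\subset D_2$, and likewise $D_2'\subset D_1$. Now (6) gives $m(D_1)<m(D_2)<m(D_1)$, which is absurd. ∎

For $Z\subset N$, let $\Gamma[Z]$ be the induced subgraph, and put
$$W(Z)=\sum_{j\in Z}\alpha_j-\sum_{e\subset\Gamma[Z]}(1-\ell_e).$$
Euler's formula gives $W(N)=2d$. Hence, for $Z\neq\emptyset$,
$$W(Z)=2d+\sum_Uq(U),\tag{7}$$
where the sum is over the regions of $\Gamma[Z]$.

At most one term $q(U)$ is negative, by Lemma 5(b). So $W\ge0$ by (5). Since $W$ is submodular, it follows that
$$W(Z\cup Z')\le W(Z)+W(Z').\tag{8}$$

We will also need
$$|V|\ge d+1.\tag{9}$$
To see this, let $z$ be a branch node of the original graph. The union of the cells around $z$ is bounded by a simple cycle of length less than $2\deg z$. The branch nodes on this cycle belong to the cluster of $z$. By (H4), the side away from $z$ has total order at least $k\ge m_z$. So (H2) gives $\deg z\ge m_z+2$.

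There are at least two branch nodes by (H4), and each cell has at most two by (H3). Hence $2|V|\ge2k+4$, which is (9).

## 4. Compactness

In this section $\Gamma$ is the original graph.

**Lemma 6.** *Let $H$ be a subgraph of $\Gamma$. Consider a sequence of radii on $H$, with each $\rho_j$ converging in $[-\infty,\infty]$, and a sequence of angles converging to $\theta$. Suppose that $\sum_{j:\,ij\in H}\varphi_{ij}\le\pi\alpha_i$ at every node $i$ of $H$.*

*Let $G\ne\emptyset$ be the union of the edges of $H$ whose two ends have finite limits, and let $U$ be a region of $G$. Suppose that all nodes and edges in $U$ belong to $H$, and that equality holds at the nodes in $U$. Then $q(U)\le0$.*

*Proof.* Let $B$ be the set of nodes in $U$ with limit $+\infty$, and $A$ the set of all other nodes in $U$. Add the equations at $A$, subtract those at $B$, and divide by $\pi$.

Every edge in $U$ has an end with infinite limit. By (2), its limiting contribution is:

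- $1-\ell_e$, if it has an end in $A$;
- $-1-\ell_e$, if both ends are in $B$;
- $-\ell_e$, if it joins $B$ to $G$.

Write $e(B)$ and $e(B,G)$ for the numbers of edges of the last two kinds. We obtain
$$q(U)=e(B,G)-2\bigl(\alpha(B)-e(B)\bigr).$$
It therefore suffices to show, for each component $B'$ of $\Gamma[B]$, that the integer $\beta=\alpha(B')-e(B')$ is at least $s/2$, where $s=e(B',G)$.

Let $B^+$ be $B'$ with these $s$ edges attached as separate pendant edges. Summing the equations over $B'$ and using (2) gives $\beta\ge\ell(B^+)$. This settles the cases $s\le1$.

Now let $s\geq 2$, and consider an end $z\in G$ of a pendant edge. The angle at $z$ tends to $\pi$ on that edge, and to a positive limit on an edge of $G$. So $z$ is a branch node.

A simple path in $B^+$ between two pendant ends thus joins distinct branch nodes or closes up to a cycle of $\Gamma$. Either way, its length is at least 1. The open balls of radius $\frac12$ about the $s$ ends are then disjoint, and $\ell(B^+)\ge s/2$. ∎

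An *$\varepsilon$-solution* is a solution of (1) for the angles $(1-\varepsilon)\theta$.

For arbitrary $\rho$, consider the cone surface built with these angles. Fix a base kite in a standard position. Fix paths from it to the cone points, so that the corresponding loops have product 1, with the loops around the points $v\in V$ listed first. Developing along these paths gives points $p_v(\rho,\varepsilon)\in S^2$, which depend smoothly on $(\rho,\varepsilon)$.

The holonomy around $v$ is the rotation by $-2\pi\varepsilon$ about $p_v$. For small $\varepsilon$, write the product of these rotations as $\exp(-2\pi\varepsilon\, b)$ with $b\in\mathfrak{so}(3)=\mathbb R^3$. Then $b(\rho,\varepsilon)$ is smooth, also at $\varepsilon=0$, and uniformly in $\rho$
$$b(\rho,\varepsilon)=\sum_vp_v+O(\varepsilon).$$
At an $\varepsilon$-solution the holonomies around the nodes are trivial. They remain trivial to first order along any solution of the linearized equations. Hence, at an $\varepsilon$-solution with $\varepsilon>0$,
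$$b=0,\qquad\text{and }d_\rho b\text{ vanishes on the solutions of the linearized equations.}\tag{10}$$

Call a pattern *balanced* if $\sum p_v=0$.

**Proposition 7.** *Every sequence of $\varepsilon_n$-solutions with $0<\varepsilon_n\to0$ has a subsequence converging in $\mathbb R^N$ to a balanced pattern.*

*Proof.* Pass to a subsequence along which the radii converge in $[0,\pi]$ and the developed centers and points converge. The holonomy of each fixed loop tends to the identity, so these limits do not depend on the paths used. By (10), the limit points satisfy $\sum p_v=0$.

Suppose some $\rho_j$ has infinite limit. We will construct two disjoint deficient regions.

If an edge has an end with infinite limit, its two cells have the same limit point. The $p_v$ are not all equal, so the graph $G$ of Lemma 6, for $H=\Gamma$, is nonempty. By Lemmas 6 and 5(b), all nodes with infinite limit lie in a single deficient region $U$ of $G$. All cells in $U$ have the same limit point $\xi$.

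Since $\sum p_v=0$, at least $|V|/2$ cells lie outside $U$. If each block of $U$ were a cell, their edge-disjoint boundaries would have total length at least $|V|=\ell(\Gamma)$. This is impossible, because $U$ contains an edge. So some block $D$ is not a cell.

Put $H=\Gamma\cap\overline D$. The limit circles and kites on $H$ are nondegenerate. The circles of the nodes on $\partial D$ pass through $\xi$. At such a node, the arcs belonging to edges of $H$ form a closed chain from $\xi$ to $\xi$. At a node inside $D$ the arcs also form a closed chain. So all angle sums in $H$ are given by winding numbers, and are Möbius invariant.

We claim that some circle of $H$ misses $\xi$. Otherwise, for each edge of $H$, exactly one of its two intersection points is $\xi$. The disc $D$ contains an edge, and by (H3) one end of that edge is unbranched. This node has three consecutive edges in $H$. Two of the three corresponding arcs already form a closed loop from $\xi$ to $\xi$, so the total angle at the node exceeds $2\pi$. This contradiction proves the claim.

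Take a stereographic coordinate $\zeta$ with $\xi=\infty$, and apply the maps $\zeta\mapsto\zeta/n$ to the limit configuration on $H$. Circles through $\xi$ tend to great circles, and all other circles shrink to a point.

Apply Lemma 6 to this new sequence. Its graph $G$ contains $\partial D$ and omits a node inside $D$. The region containing that node is deficient and lies in $D$. It is therefore disjoint from $U$, contradicting Lemma 5(b). ∎

## 5. A poset with large homology

In this section each edge has been cut into $n\ge8k$ equal parts, and $\Gamma$ and $N$ refer to the subdivided graph.

Let $\mathcal P$ be the set of all $Z\subset N$ such that

- $W(Z)<2d$, and
- some component $K$ of $\Gamma[Z]$ contains a cycle or has $\ell(K)\ge1+m(K)$.

Order $\mathcal P$ by inclusion, and let $|\mathcal P|$ be its order complex.

**Test cycles.** Put $\eta=1/(4k)$. Let $\gamma_1,\dots,\gamma_k$ be oriented simple cycles avoiding the branch nodes. They may meet or coincide.

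For a node $y$ of $\gamma_i$, let $I_y$ be the shortest forward path in $\gamma_i$ that starts at $y$ and has length at least $1+\eta$. For an edge $yy'$ of $\gamma_i$, put $I_{yy'}=I_y\cup I_{y'}$. All these paths have length at most $1+2\eta$.

The abstract join $J=\gamma_1*\dots*\gamma_k$ is a $(2k-1)$-sphere. For a nonempty face $\sigma=\sigma_1*\dots*\sigma_k$, let $Z(\sigma)$ be the set of nodes of the paths $I_{\sigma_i}$ with $\sigma_i\ne\emptyset$. By (8),
$$W(Z(\sigma))\le k(2+2\eta)=2k+\tfrac12.\tag{11}$$
Every component of $\Gamma[Z(\sigma)]$ has length at least $1+\eta$ and contains no branch node. Hence $Z(\sigma)\in\mathcal P$.

Thus $\sigma\mapsto Z(\sigma)$ defines a simplicial map from the barycentric subdivision of $J$ to $|\mathcal P|$. We call it a *test cycle*.

**Proposition 8.** *The test cycles span a subspace of $H_{2k-1}(|\mathcal P|)$ of dimension at least $\kappa$, and $\kappa\ge1$.*

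Triangulate the sphere by the second barycentric subdivision of its cell structure. The closed stars of the branch nodes are then disjoint.

Let $Y$ be a subcomplex and $z\in Y$ a branch node. If the link of $z$ in $Y$ consists of $j_z\ge1$ disjoint arcs or points, put $n_z=\min(m_z,j_z-1)$. If the link is empty or a circle, put $n_z=m_z$. Set
$$\nu(Y)=\#\{\text{components of }Y\}+\sum_{z\in Y}n_z.$$
Call $Y$ *small* if it is nonempty, its components are acyclic, and $\nu(Y)\le k$.

**Lemma 9.** *There is an order-preserving assignment of a small subcomplex $Y(Z)$ to each $Z\in\mathcal P$. It contains every component of $\Gamma[Z]$ that has length at least 1 and no branch node.*

*Proof.* By (7) and Lemma 5(b), $\Gamma[Z]$ has exactly one region $U(Z)$ with $q<0$. If $Z\subset Z'$, then $U(Z')$ lies in a region of $\Gamma[Z]$ and meets $U(Z)$. So $U(Z')\subset U(Z)$, and $Y_0=S^2\setminus U(Z)$ increases with $Z$.

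A *piece* is the closure of a component of $Y_0\setminus\{\text{branch nodes}\}$. Call a piece *long* if the edges of $\Gamma$ in it have total length at least 1, and *short* otherwise. Let $Y(Z)$ be the union of

- all long pieces, and
- all branch nodes $z\in Y_0$ whose component in $Y_0$ contains edges of total length at least $1+m_z$.

This assignment is order-preserving and has the stated containment property. The second condition defining $\mathcal P$ shows that $Y(Z)\neq\emptyset$.

A short piece is a tree. By (H3) it contains at most one branch node, which is then a leaf. So a component $K_0$ of $Y_0$ contains at most one component $K$ of $Y(Z)$, and $K$ is obtained by pruning the short pieces. In particular $K$ is acyclic. We show that $2\nu(K)\le\omega(K_0)$.

If $K$ is a single branch node $z$, then $K_0$ is a tree of length at least $1+m_z$. Hence $\omega(K_0)\ge2(1+m_z)=2\nu(K)$.

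Otherwise $K$ is a union of $s\ge1$ long pieces. Let $\mu$ be the total order of the branch nodes in its interior, and let $\sum'$ denote a sum over its other branch nodes. Since $K$ is acyclic, Mayer–Vietoris gives $s=1+\sum'(j_z-1)$.

A long piece containing no block contributes its length, at least 1, to $\frac12\ell(\partial K_0)$. Each block $D$ lies in a single piece and contributes at least $1+m(D)$, by Lemma 5(a). Therefore $\frac12\ell(\partial K_0)\ge s+\mu$, and
$$\omega(K_0)\ge2+2\mu+{\sum}'(m_z+j_z-1)\ge2\nu(K).$$

Summing over components and using (5) gives $2\nu(Y(Z))<2d$. So $\nu(Y(Z))\le k$. ∎

*Proof of Proposition 8.*

**Step 1: a chain complex for each subcomplex.** Let $C(Y)$ be the augmented simplicial chain complex of $Y$, graded by the *number of vertices*. The empty simplex $t$ has degree 0.

For each branch node $z\in Y$, let $C_z(Y)$ be a separate copy of the augmented chain complex of the link of $z$ in $Y$. Write $\tau_z$ for the copy of a simplex $\tau$, which may be empty. On
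$$\widehat C(Y)=C(Y)\oplus\bigoplus_{z\in Y}C_z(Y)$$
use the usual boundary operator, except that the boundary of $z*\tau$ is $\partial(z*\tau)-\tau_z$. This operator squares to zero, since $\partial(z*\tau)=\tau-z*\partial\tau$.

Let $\operatorname{Sym}$ denote the free graded-commutative algebra, with the induced differential. Divide $\operatorname{Sym}\widehat C(Y)$ by the ideal generated by all the spaces $\operatorname{Sym}^{m_z+1}C_z(Y)$. Let $\mathcal A(Y)$ be the part of the quotient spanned by products of exactly $k$ generators. This is a chain complex, and $\mathcal A(Y)\subset\mathcal A(Y')$ whenever $Y\subset Y'$.

**Step 2: $\mathcal A(Y)$ is exact if $Y$ is small.** Filter by the number of factors from $C(Y)$. The associated graded complex is the part with $k$ factors of
$$\operatorname{Sym}C(Y)\otimes\bigotimes_z\operatorname{Sym}^{\le m_z}C_z(Y).$$
Over $\mathbb Q$, homology commutes with tensor products and symmetric powers.

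If $Y$ has $p$ acyclic components, the homology of $C(Y)$ has dimension $p-1$ and lies in odd degree. So $\operatorname{Sym}^iC(Y)$ is exact for $i\ge p$. The same argument applied to the link, together with the truncation, shows that the $z$-factor has no homology with more than $n_z$ factors.

Homology can therefore occur only with at most $\nu(Y)-1<k$ factors. Hence $\mathcal A(Y)$ is exact.

**Step 3: a map that detects cycles.** Let $S^\circ$ be the sphere minus the open stars of the branch nodes. Then $H_1(S^\circ)$ is generated by the classes $x_z$ of the links, with the single relation $\sum x_z=0$. Put
$$R=\mathbb Q[x_z:z\text{ a branch node}]\Big/\Bigl(x_z^{m_z+1},\ \sum_zx_z\Bigr).$$

There is a chain map $\widehat C(S^2)\to C(S^\circ)$ that is the identity on $C(S^\circ)$ and sends $\tau_z\mapsto\tau$ and $z*\tau\mapsto0$.

Choose a 1-cocycle on $S^\circ$, with values in $H_1(S^\circ)$, that sends every 1-cycle to its class. The links are disjoint circles, so after adding a coboundary we may assume that it takes values in $\mathbb Qx_z$ on the link of $z$. Extend it by zero to the other degrees.

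Compose these two maps and extend multiplicatively. The ideal of Step 1 is sent to zero in $R$. We obtain a linear map $\lambda:\mathcal A(S^2)\to R$ that vanishes on boundaries.

**Step 4: evaluation on a test cycle.** By Lemma 9 and Step 2, the complexes $\mathcal A(Y(Z))$ form an acyclic carrier. Induction on dimension gives a chain map $\Phi:C(|\mathcal P|)\to\mathcal A(S^2)$ with
$$\Phi(\emptyset)=t^k,\qquad\Phi(Z_0\subset\dots\subset Z_i)\in\mathcal A(Y(Z_i)).$$

For a test cycle, consider two chain maps $C(J)=\bigotimes_i C(\gamma_i)\to\mathcal A(S^2)$. The first is the test cycle followed by $\Phi$. The second is multiplication of chains.

Both send the empty face to $t^k$. By Lemma 9, both send a nonempty face $\sigma$ into the exact complex $\mathcal A(Y(Z(\sigma)))$. By the acyclic carrier theorem they are chain homotopic. Hence $\lambda\Phi$ takes the value $\pm[\gamma_1]\cdots[\gamma_k]\in R$ on the class of the test cycle.

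**Step 5: counting.** For a cluster $c$, put $x_c=\sum_{z\in c}x_z$. The boundary of the sum of the cells incident with $c$ avoids all branch nodes and represents $x_c$. It is a sum of simple cycles. So the products $[\gamma_1]\cdots[\gamma_k]$ span a space containing every polynomial of degree $k$ in the $x_c$.

Let $L_a$ be the irreducible $\mathfrak{sl}_2$-module of dimension $a+1$. Identify $\mathbb Q[x_z]/(x_z^{m_z+1})$, taken over all branch nodes, with $\bigotimes_zL_{m_z}$. Multiplication by $\sum x_z$ is then the raising operator, and degree $k$ is weight zero.

The polynomials in the $x_c$ form a submodule isomorphic to $\bigotimes_cL_{m(c)}$, which is a direct summand. Its image in the degree-$k$ part of $R$ is the weight-zero part of the cokernel of its raising operator. The dimension of this space is the multiplicity of $L_0$ in $\bigotimes_cL_{m(c)}$, which is $\kappa$.

Finally, list the clusters as $c_1,\dots,c_{2k}$, with each $c$ repeated $m(c)$ times consecutively. By (H4), $c_i\ne c_{i+k}$. So $\prod_{i\le k}\det(w_{c_i},w_{c_{i+k}})$ is a nonzero invariant of degree $m(c)$ in each vector $w_c\in\mathbb Q^2$. Hence $\kappa\ge1$. ∎

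## 6. Proof of Theorem 1

Call $\varepsilon>0$ *admissible* if

- $\varepsilon|V|<1$ and $(1-\varepsilon)(1+\eta)>1$, and
- $(1-\varepsilon)\sum_ea_e\ell_e\notin\mathbb Z$ for all nonnegative rationals $a_e$, not all zero.

The second condition excludes only countably many values. So there are arbitrarily small admissible $\varepsilon$.

**Proposition 10.** *For admissible $\varepsilon$ there is an $\varepsilon$-solution. If all $\varepsilon$-solutions are nondegenerate critical points, there are at least $\kappa$ of them.*

*Proof.* By Lemma 4 we may cut every edge into $n\ge\max(8k,2|E|/\varepsilon)$ equal parts, where $|E|$ counts the original edges. Let $S_\varepsilon$ and $W_\varepsilon$ be $S$ and $W$ for this graph with lengths $(1-\varepsilon)\ell$.

Write $\ell(Z)=\ell(\Gamma[Z])$, and let $\delta Z$ be the set of edges with exactly one end in $Z$. Then $W_\varepsilon(Z)=W(Z)-\varepsilon\ell(Z)$. By (9),
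$$0<w:=W_\varepsilon(N)=2d-\varepsilon|V|<2(1-\varepsilon)\ell(\Gamma).\tag{12}$$

**Reduction.** The function $\tau\mapsto S_\varepsilon(\rho+\tau\mathbf 1)$ has negative second derivative. By (3) and (12), it tends to $-\infty$ at both ends. So
$$\widetilde S(\rho)=\max_\tau S_\varepsilon(\rho+\tau\mathbf 1)$$
is smooth on $\mathbb R^N/\mathbb R\mathbf 1$. Its critical points correspond to those of $S_\varepsilon$, and nondegeneracy is preserved.

**The Palais–Smale condition.** Suppose $\nabla S_\varepsilon\to0$ along an unbounded sequence. Pass to a subsequence on which every $\rho_j$ converges in $[-\infty,\infty]$ and some limit is infinite.

Add the partial derivatives at the nodes with limit $-\infty$, and subtract those at the nodes with limit $+\infty$. By (2), we find that $(1-\varepsilon)\sum\ell_e$ is an integer, where the sum is over the edges incident with these nodes. This contradicts admissibility.

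Hence the gradients of $S_\varepsilon$ and of $\widetilde S$ are bounded away from zero outside compact sets.

**An estimate.** Put $Z_s=\{j:\rho_j>s\}$ and
$$M^-(Z)=2(1-\varepsilon)\ell(Z),\qquad M^+(Z)=M^-(Z)+(1-\varepsilon)\ell(\delta Z),$$
$$h^\pm(Z)=W_\varepsilon(Z)-\min\{M^\pm(Z),w\}.$$
Apply the inequalities $2\min(x,y)_+\le(x+y)_+\le x_++y_+$ in (3), and write each term as an integral over level sets. Up to a bounded error, $S_\varepsilon(\rho-\tau\mathbf 1)$ lies between the values for $M=M^+$ and $M=M^-$ of
$$\int_{-\infty}^\tau\bigl(W_\varepsilon(Z_s)-w\bigr)\,ds+\int_\tau^\infty\bigl(W_\varepsilon(Z_s)-M(Z_s)\bigr)\,ds.$$
The function $M(Z_s)$ is nonincreasing in $s$, so the maximum over $\tau$ is attained where it crosses $w$. Therefore, for some constant $C$,
$$\int h^+(Z_s)\,ds-C\ \le\ \widetilde S(\rho)\ \le\ \int h^-(Z_s)\,ds+C.\tag{13}$$
Enlarge $C$ so that all critical values exceed $-C$, and put $X=\{\widetilde S\le-C-1\}$.

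**A map $X\to|\mathcal P|$.** We claim that $h^+(Z)<0$ implies $Z\in\mathcal P$. First, $W_\varepsilon(Z)<w$ gives $W(Z)<2d$.

Next, suppose that $\Gamma[Z]$ is a forest. Since $W_\varepsilon(Z)<M^+(Z)$, some component $K$ satisfies
$$1+m(K)<(1-\varepsilon)\bigl(\ell(K)+\ell(\delta K)\bigr).$$
Each original edge contains at most two edges of $\delta K$, so $\ell(\delta K)\le2|E|/n\le\varepsilon$. It follows that $\ell(K)\ge1+m(K)$, which proves the claim.

For $Z\in\mathcal P$, the set $\{s:Z_s=Z\}$ has measure
$$g_Z(\rho)=\Bigl(\min_Z\rho-\max_{N\setminus Z}\rho\Bigr)_+ .$$
The sets $Z$ with $g_Z(\rho)>0$ form a chain. For $\rho\in X$ this chain is nonempty, by (13) and the claim. Normalizing the $g_Z$ to have sum 1 gives a continuous map $X\to|\mathcal P|$.

**Every test cycle factors through $X$.** By (11), $W_\varepsilon(Z(\sigma))<w$. Also, summing over the components $K$ of $\Gamma[Z(\sigma)]$,
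$$W_\varepsilon(Z(\sigma))-M^-(Z(\sigma))=\sum_K\bigl(\chi(K)-(1-\varepsilon)\ell(K)\bigr)<0.$$
Hence $h^-(Z(\sigma))<0$.

Send the barycenter of $\sigma$ to $\Lambda\mathbf 1_{Z(\sigma)}$, and extend linearly over the barycentric subdivision of $J$. By (13), the image lies in $X$ when $\Lambda$ is large. The composite with $X\to|\mathcal P|$ is exactly the test cycle.

Proposition 8 now gives
$$\dim H_{2k}(\mathbb R^N/\mathbb R\mathbf 1,\,X)=\dim H_{2k-1}(X)\ge\kappa\ge1.$$
Both assertions follow from the Morse inequalities. ∎

**Existence.** Apply Proposition 10 along admissible $\varepsilon_n\to0$. By Proposition 7, a subsequence converges to a pattern.

**The count.** Assume that all patterns are infinitesimally rigid. We may also assume that they form only finitely many Möbius classes.

An unbranched circle carries at least three distinct points $p_v$. So the sum of the Busemann functions of the $p_v$ is strictly convex on hyperbolic 3-space. A pattern is balanced exactly when this sum is critical at the center of the ball (cf. [Sp, §2.13]). Hence each Möbius class contains at most one balanced radius vector. Call these vectors $\rho^1,\dots,\rho^s$.

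Consider the map $\rho\mapsto(\nabla S_\varepsilon(\rho),b(\rho,\varepsilon))$ on the original graph. For $\varepsilon=0$, its derivative at $\rho^i$ is injective. Indeed, by rigidity a nonzero null vector of the Hessian is induced by a vector field $p\mapsto a-\langle a,p\rangle p$ with $a\ne0$. Along this vector,
$$\langle db,a\rangle=\sum_v\bigl(|a|^2-\langle a,p_v\rangle^2\bigr)>0.$$
Rotations contribute nothing to $db$, since $\sum p_v=0$.

For small $\varepsilon$, the map is therefore an injective immersion on a fixed neighborhood of each $\rho^i$. By (10), each such neighborhood contains at most one $\varepsilon$-solution, and that solution is nondegenerate. By Proposition 7, all $\varepsilon$-solutions lie in these neighborhoods when $\varepsilon>0$ is small. Proposition 10 gives $s\ge\kappa$. ∎

## 7. Packings

Let $\Gamma$ be the vertex–triangle incidence graph of $T$, with $\theta\equiv\pi/2$ and with $m=0$ at the triangles. This graph is 3-connected [Sp, §2.12]. Its cells are quadrilaterals, one for each edge of $T$.

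Patterns for these data are the same as packings. In a pattern, the three discs at the vertices of a triangle are orthogonal to the circle of that triangle and cut it into three consecutive arcs. So they are mutually externally tangent. Conversely, a packing becomes a pattern when we add, for each triangle, the suitably oriented circle through its three tangency points.

*Proof of Corollary 2.* Conditions (H1) and (H3) are automatic. The clusters are the connected components of the set of branch vertices, so (H4) holds.

A simple cycle of $\Gamma$ that does not bound a cell has $2s\ge6$ edges and total angle $s\pi$. Its $s$ vertices of $T$ form a simple cycle of $T$, which separates the remaining vertices in the same way. Thus (H2) reads $s>2+2\min\{m(D),m(D')\}$, which is the hypothesis. ∎

*Proof of Corollary 3.* Let $n\ge1$, so that no two branch vertices are adjacent.

*Sufficiency.* We check the cycle condition of Corollary 2. It is automatic for cycles with more than $2d$ edges.

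Give $T$ its equilateral metric. For large $n$, a cycle of $T_n$ with at most $2d$ edges has one side in a small disc, which contains at most one vertex of $T$. If that side contains no branch vertex, the condition is trivial. If it contains a branch vertex $v$, then the cycle surrounds $v$ and each of its edges subtends an angle at most $\pi/3$ at $v$. So the cycle has at least $\deg v\ge2m_v+3$ edges.

*Necessity.* A packing gives a branched cover of the sphere, of some degree $d$, with local degrees $1+m_v$. Hence $m_v\le d-1$, and $\sum m_v=2d-2$ by Riemann–Hurwitz.

Let $v$ be a branch vertex, and let $vw$ be an edge of $T_n$ with adjacent triangles $a$ and $a'$. Since $w$ is unbranched and has degree at least 3, we have $\varphi_{wa}+\varphi_{wa'}<\pi$. By (4) with $\theta=\pi/2$, this is equivalent to $u_a+u_{a'}>0$, and hence to $\varphi_{va}+\varphi_{va'}<\pi$. Summing over the edges at $v$ gives $2\pi(1+m_v)<\pi\deg v$. ∎
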